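\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\MRn}{\mathrm{MR}_n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[A short proof that the Monin--Rana equations define $\Mbar_{0,n}$]
{A short proof that the Monin--Rana\\ equations define $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
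Gillespie, Griffin, and Levinson proved that the cubic equations proposed by
Monin and Rana define $\Mbar_{0,n}$ as a subscheme of
$\PP^1\times\cdots\times\PP^{n-3}$. We give a short proof of their theorem,
using one rewriting rule and the order of a pole.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Mbar_{0,n}$ for the moduli space of stable rational curves with $n$
marked points. Building on work of Kapranov \cite{Ka}, Keel and Tevelev
\cite{KeT} factored the log canonical embedding of this space through a closed
embedding
\[
\Omega_n:\Mbar_{0,n+3}\hookrightarrow\PP^1\times\PP^2\times\cdots\times\PP^n.
\]
Monin and Rana \cite{MonRan} found a family of two-row matrices whose
$2\times2$ minors vanish on the image of $\Omega_n$. These cubics generate an
ideal $I_n$, which defines a subscheme $\MRn$ of the product (Definition
\ref{def:MR}). Monin and Rana conjectured that $\MRn$ equals the image, as the
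first assertion of \cite[Conjecture 1.2]{MonRan}, and checked this by computer
for up to eight marked points.

\begin{example}\label{ex:M05}
With coordinates $[x_b:x_c]$ on $\PP^1$ and $[y_b:y_c:y_1]$ on $\PP^2$, the only
equation for $\Mbar_{0,5}$ is $x_b(y_b-y_1)y_c=x_c(y_c-y_1)y_b$. We prefer to
write it as
\[
x_b\,y_1y_c=y_b\bigl(x_cy_1+(x_b-x_c)y_c\bigr).
\]
Where $x_b\neq0$, this is a rule for removing the product $y_1y_c$ from any
polynomial. Each application raises the exponent of $y_b$, so the process stops.
\end{example}

The general case was settled by Gillespie, Griffin, and Levinson, and the
purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.2]{GGL}}]\label{thm:main}
For every $n\ge1$, the closed subschemes $\MRn$ and $\Omega_n(\Mbar_{0,n+3})$ of
$\PP^1\times\cdots\times\PP^n$ are equal.
\end{thm}

The argument in \cite{GGL}, which is the only earlier proof we know of, has two
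parts. It first builds a stable curve from each point of $\MRn$ by coloring dual
trees. It then bounds the tangent space at each point by a case analysis on the
branches of the tree.

We instead show directly that every polynomial vanishing on the interior of the
moduli space vanishes on the scheme $\MRn$. The proof is an induction on the
last variable occurring in the polynomial. We rewrite the terms containing that
variable as in Example \ref{ex:M05} (Lemma \ref{lem:rewrite}). On the interior,
the rewritten terms cannot cancel, because they have poles of different orders
when two marked points collide (Lemma \ref{lem:poles}). Their coefficients
therefore vanish on the interior, and the induction applies to them. No boundary
strata or tangent spaces appear, and there is no separate set-theoretic step.

We follow the notation of \cite{GGL}. The parametrization of the interior and
the inclusion $\Omega_n(\Mbar_{0,n+3})\subseteq\MRn$ come from \cite{MonRan}.
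Rewriting into normal forms and then proving them independent is the classical
method of standard monomials. Algebras generated by reciprocals of linear forms,
such as the functions $1/(z_j-z_r)$ below, are studied in a similar spirit by
Terao \cite{Te} and by Proudfoot and Speyer \cite{PS}, though we do not use
their results.

\section{Background and Notation}

We work over an algebraically closed field $\FF$ of any characteristic. Marked
points are labeled by the ordered set
\[
S=\{a<b<c<1<2<\cdots<n\},
\]
and we write $\Mbar_{0,S}$ for $\Mbar_{0,n+3}$. The indices $i,j,k,r$ always lie
in $S\setminus a$ and are compared in this order.

\subsection{Subschemes of the product}

For $1\le j\le n$, the factor $\PP^j$ has the $j+1$ homogeneous coordinates
$x^{(j)}_r$ with $r<j$. Let $R$ be the polynomial ring in all of these
variables, graded by the degree in each factor. A \textbf{form} is a
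multihomogeneous element of $R$.

A form \textbf{vanishes on} a closed subscheme
$X\subseteq\PP^1\times\cdots\times\PP^n$ if, in every standard affine chart, its
dehomogenization lies in the ideal of $X$. This is a scheme-theoretic condition.
The forms vanishing on $X$ are precisely the forms in a multigraded ideal
$I(X)\subseteq R$, the \textbf{saturated ideal} of $X$, and $I(X)$ defines $X$
as a subscheme. In every standard chart, one coordinate of $\PP^i$ is set equal
to $1$. Hence, for a form $F$, an index $1\le i\le n$, and any $d\ge0$,
\begin{equation}\label{eq:cover}
\bigl(x^{(i)}_k\bigr)^dF\in I(X)\ \text{ for all }k<i
\qquad\Longrightarrow\qquad F\in I(X).
\end{equation}
It is convenient to set $x^{(c)}_b=1$, as if it were the coordinate on a factor
$\PP^0$. Then \eqref{eq:cover} holds trivially for $i=c$ as well.

\subsection{The embedding \texorpdfstring{$\Omega_n$}{Omega-n} on the interior}

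The space $\Mbar_{0,S}$ is a smooth proper variety, and its \textbf{interior}
$M_{0,S}$, which parametrizes distinct points $(p_s)_{s\in S}$ on $\PP^1$, is
open and dense \cite{Kn}. The closed embedding $\Omega_n$ of
\cite[Section 2]{KeT} is determined by its restriction to the interior, where
its $j$th component is
\[
\left[\frac{p_a-p_r}{p_j-p_r}\right]_{r<j}\in\PP^j;
\]
see \cite[Section 3]{MonRan}. These are the only facts about the moduli space
that we need.

The $j$th component lists the positions of the points $p_r$ in a coordinate on
$\PP^1$ that sends $p_a$ to $0$ and $p_j$ to $\infty$. Such a coordinate is
unique up to a scalar. If we place $p_a$ at $\infty$ and each other point $p_r$
at $z_r\in\FF$, then $z\mapsto1/(z_j-z)$ is one such coordinate. So $\Omega_n$
is given on the interior by the $\FF$-algebra homomorphism
\begin{equation}\label{eq:phi}
\varphi:R\longrightarrow\FF(z_b,z_c,z_1,\ldots,z_n),
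\qquad x^{(j)}_r\longmapsto\frac{1}{z_j-z_r}.
\end{equation}

\begin{lemma}\label{lem:interior}
A form $F$ vanishes on $\Omega_n(\Mbar_{0,S})$ if and only if $\varphi(F)=0$.
\end{lemma}

\begin{proof}
The scheme $\Omega_n(\Mbar_{0,S})$ is reduced, so $F$ vanishes on it if and only
if $F$ is zero at every closed point of the dense open set $\Omega_n(M_{0,S})$.
This says that the rational function $\varphi(F)$ is zero at every tuple of
distinct elements of $\FF$, that is, $\varphi(F)=0$.
\end{proof}

\subsection{The Monin--Rana equations}

\begin{definition}\label{def:MR}
For $1\le i<j\le n$, let $\Mat_{i,j}$ be the $2\times(i+1)$ matrix with columns
\[
\begin{pmatrix}
x^{(i)}_r\bigl(x^{(j)}_r-x^{(j)}_i\bigr)\\[3pt] x^{(j)}_r
\end{pmatrix},\qquad r<i.
\]
The $2\times2$ minors of these matrices are the \textbf{Monin--Rana equations}.
They generate the ideal $I_n\subseteq R$, and $\MRn$ is the closed subscheme
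that it defines. In particular, $I_n\subseteq I(\MRn)$.
\end{definition}

\begin{prop}[{\cite[Lemma 1.1]{MonRan}}]\label{prop:inclusion}
The map $\varphi$ is zero on $I_n$. Consequently $\Omega_n(\Mbar_{0,S})$ is a
closed subscheme of $\MRn$.
\end{prop}

\begin{proof}
The top entry in column $r$ of $\Mat_{i,j}$ maps to
\[
\frac{1}{z_i-z_r}\left(\frac{1}{z_j-z_r}-\frac{1}{z_j-z_i}\right)
=\frac{1}{z_i-z_j}\cdot\frac{1}{z_j-z_r}.
\]
Thus the top row of $\varphi(\Mat_{i,j})$ is $1/(z_i-z_j)$ times the bottom row,
and all minors map to zero. The second claim follows from Lemma
\ref{lem:interior}.
\end{proof}

\section{Scheme-theoretic equality}

The reverse inclusion rests on two lemmas, which share the following setup.

\begin{notation}\label{not:setup}
Given indices $i<j$ with $1\le j\le n$, we write $y_r=x^{(j)}_r$ for $r<j$ and
$x_r=x^{(i)}_r$ for $r<i$. We let $A\subseteq R$ be the polynomial ring in the
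coordinates of the factors preceding $\PP^j$, with $A=\FF$ if $j=1$. Note that
each $x_r$ lies in $A$.
\end{notation}

\subsection{Rewriting with the equations}

\begin{lemma}\label{lem:rewrite}
Let $k<i<j$, and let $F\in A[y_r:r\le i]$ be a form of degree $d$ in the $y$
variables. Then there are forms $G\in A[y_r:r<i]$ and $H_1,\ldots,H_d\in A$ such
that
\begin{equation}\label{eq:normal}
x_k^d\,F\equiv G+\sum_{e=1}^d H_e\,y_i^e\,y_k^{d-e}\pmod{I_n}.
\end{equation}
\end{lemma}

\begin{proof}
Call a monomial \textbf{mixed} if it is divisible by $y_iy_r$ for some $r<i$
with $r\ne k$. A monomial of $A[y_r:r\le i]$ that is not mixed either omits
$y_i$ or involves no $y$ variables other than $y_i$ and $y_k$. It therefore
suffices to remove the mixed monomials from $x_k^dF$. If $i=c$ there are none.
If $i\ge1$, the minor of $\Mat_{i,j}$ in columns $r$ and $k$ gives
$x_r(y_r-y_i)y_k\equiv x_k(y_k-y_i)y_r$, which rearranges to
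\begin{equation}\label{eq:rule}
x_k\,y_iy_r\equiv y_k\bigl(x_ry_i+(x_k-x_r)y_r\bigr)\pmod{I_n}.
\end{equation}
Replacing the left side by the right side preserves the multidegree and stays
inside $A[y_r:r\le i]$. It uses one factor of $x_k$ and produces one factor of
$y_k$.

Starting from $x_k^dF$, carry out $d$ rounds, in each of which \eqref{eq:rule}
is applied once to every mixed monomial present. By induction on $t$, every
mixed monomial present after $t$ rounds is divisible by $x_k^{d-t}y_k^t$. For
$t<d$, this supplies the factor $x_k$ needed for the next round. For $t=d$, it
shows that no mixed monomial is left, since the total degree in the $y$
variables is $d$.
\end{proof}

\subsection{Comparing poles}

\begin{lemma}\label{lem:poles}
In Lemma \ref{lem:rewrite}, if $\varphi(F)=0$, then
$\varphi(G)=\varphi(H_1)=\cdots=\varphi(H_d)=0$.
\end{lemma}

\begin{proof}
Applying $\varphi$ to \eqref{eq:normal} and using Proposition
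\ref{prop:inclusion}, we obtain
\[
0=\varphi(G)+\sum_{e=1}^d\frac{\varphi(H_e)}{(z_j-z_i)^e\,(z_j-z_k)^{d-e}}.
\]
Regard this as an identity of rational functions in the single variable $z_j$
over the field $\FF(z_r:r<j)$, which contains $\varphi(A)$. Each $\varphi(H_e)$
is then a constant. At the point $z_j=z_i$, the factor $z_j-z_k$ is nonzero, and
$\varphi(G)$ is regular because $G$ does not involve $y_i$. If some
$\varphi(H_e)$ were nonzero, then for the largest such $e$ the right side would
have a pole of order exactly $e$ there, which is impossible. So every
$\varphi(H_e)$ is zero, and hence so is $\varphi(G)$.
\end{proof}

\subsection{Main proof}

\begin{MainThm}
For every $n\ge1$, the closed subschemes $\MRn$ and $\Omega_n(\Mbar_{0,S})$ of
$\PP^1\times\cdots\times\PP^n$ are equal.
\end{MainThm}

\begin{proof}
By Proposition \ref{prop:inclusion} and Lemma \ref{lem:interior}, it remains to
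show that every form $F$ with $\varphi(F)=0$ lies in $I(\MRn)$. Order the
variables $x^{(j)}_i$ of $R$ first by $j$ and then by $i$. We induct on the last
variable occurring in $F$. If no variable occurs, then $F=\varphi(F)=0$.

Otherwise, let the last variable be $y_i=x^{(j)}_i$, with Notation
\ref{not:setup} in force. Then $F\in A[y_r:r\le i]$. Let $d$ be its degree in
the $y$ variables.

\textbf{Case 1.} Suppose $i=b$. Then $F=Hy_b^d$ for a form $H\in A$, and
$\varphi(H)=0$ because $\varphi(y_b)\ne0$. By induction $H\in I(\MRn)$, so
$F\in I(\MRn)$.

\textbf{Case 2.} Suppose $i>b$. Take any $k<i$, and write $x_k^dF$ as in
\eqref{eq:normal}. The forms $G,H_1,\ldots,H_d$ involve only variables preceding
$y_i$, and $\varphi$ sends them to zero by Lemma \ref{lem:poles}. By induction
they lie in $I(\MRn)$, and so $x_k^dF\in I(\MRn)$. Since this holds for every
$k<i$, we conclude from \eqref{eq:cover} that $F\in I(\MRn)$.
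\end{proof}

We close by running the induction step on a form that shows $I_3$ is not
saturated.

\begin{example}
Let $n=3$, and name the coordinates $[u_b:u_c]$, $[x_b:x_c:x_1]$,
$[y_b:y_c:y_1:y_2]$. In saturating $I_3$, Monin and Rana
\cite[Section 4]{MonRan} found the additional quartic
\[
F=u_b(x_b-x_1)\,y_c(y_1-y_2)+u_cx_b\,y_2(y_c-y_1).
\]
Its last variable is $y_2$, so $i=2$ and $j=3$. For $k=c$, a single round of
\eqref{eq:rule} removes $y_2y_1$ and gives
\[
x_cF\equiv f\,y_cy_1-f\,y_2y_c,
\qquad\text{where}\quad f=u_b(x_b-x_1)x_c-u_c(x_c-x_1)x_b.
\]
Comparing poles at $z_3=z_2$ forces $\varphi(f)=0$, and indeed
$f=\det\Mat_{1,2}$. The choice $k=1$ gives $x_1F\equiv f\,y_1(y_c-y_2)$. The
choice $k=b$ gives $x_bF\equiv f\,y_b(y_c-y_2)$ after a further reduction by
$\det\Mat_{1,3}$. Thus $x_bF$, $x_cF$, and $x_1F$ all lie in $I_3$, and $F$
vanishes on $\mathrm{MR}_3$.
\end{example}

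\end{document}
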